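\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{open}[example]{Open problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\Kn}{\mathcal{K}_n}
\newcommand{\F}{\mathcal{F}_p}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\diam}{diam}

\title{Dimension-free and sharp remainder terms in the P\'olya inequality for the $p$-torsion of convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

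\begin{document}
\maketitle

\begin{abstract}
Let $\Omega\subset\R^n$ be a bounded, open and convex set and let $1<p<\infty$. We study the deficit in the P\'olya inequality between $p$-torsional rigidity, perimeter and volume. First, we bound it from below by the ratio of minimal width to diameter, with an explicit constant that is independent of $n$ and within a factor $8$ of the best such constant. The estimate extends to every bounded non-negative source. Then, we show that the deficit is equivalent, with constants depending only on $p$, to a geometric quantity defined by the chords of $\Omega$. Finally, for all $n$ and $p$, we find the best constant when the remainder is the ratio of inradius to circumradius, and we prove that balls are the only optimal sets.
\end{abstract}

\section{Introduction}

Let $\Kn$, $n\ge2$, be the class of non-empty, bounded, open and convex subsets of $\R^n$. We fix $p\in(1,+\infty)$ and we set
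\[
q=\frac{p}{p-1},\qquad c_p=\frac1{q+1}=\frac{p-1}{2p-1}.
\]
Given $\Omega\in\Kn$ and a non-negative $f\in L^\infty(\Omega)$, the $(f,p)$-torsional rigidity of $\Omega$ is
\begin{equation}\label{var}
T_{f,p}(\Omega)=\max_{\varphi\in W^{1,p}_0(\Omega)\setminus\{0\}}
\frac{\left(\int_\Omega f|\varphi|\,dx\right)^q}{\left(\int_\Omega|\nabla\varphi|^p\,dx\right)^{q-1}}.
\end{equation}
It equals $\int_\Omega fu\,dx$, where $u\in W_0^{1,p}(\Omega)$ solves $-\Delta_pu=f$. For $f\equiv1$ we write $T_p(\Omega)$ and, denoting by $P(\Omega)$ the perimeter, we consider the scaling invariant functional
\[
\F(\Omega)=\frac{T_p(\Omega)P^q(\Omega)}{|\Omega|^{q+1}}.
\]

The inequality $\F(\Omega)>c_p$ is due to P\'olya \cite{Po} for $n=p=2$. It is extended to every $p$ in \cite{FGL} and to every dimension in \cite{DG}. The constant is approached by thinning cylinders, that is, by right cylinders with a fixed base and vanishing height. For the opposite bound, of Makai type, we refer to \cite{AGS2,PP}.

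In \cite{AMPS}, Amato, Masiello, Paoli and Sannipoli prove that
\begin{equation}\label{old1}
T_{f,p}(\Omega)\ge c_p\frac{\mu_f^{q+1}(\Omega)}{\|f\|_\infty P^q(\Omega)},\qquad \mu_f(\Omega)=\int_\Omega f\,dx,
\end{equation}
when $f$ is a continuous non-increasing function of the distance from $\partial\Omega$. For $f\equiv1$ they obtain the quantitative estimate
\begin{equation}\label{old2}
\F(\Omega)-c_p\ge K(n,p)\,\alpha(\Omega)^{n-1},\qquad \alpha(\Omega)=\frac{w_\Omega}{\diam(\Omega)},
\end{equation}
where $w_\Omega$ is the minimal width, and they conjecture that the right exponent is $1$. For $n=p=2$ they also bound the deficit $\F(\Omega)-c_p$ from below by the cube of a distance from a rectangle.

For $p=2$, the conjecture is proved by Amato, Gavitone and Sannipoli \cite{AGS}, with a constant depending on $n$. The same paper contains the estimates
\begin{equation}\label{old3}
\frac{\beta(\Omega)^3}{2^33^4n^3}\le\mathcal F_2(\Omega)-\frac13\le\frac{n+1}3\beta(\Omega),\qquad \beta(\Omega)=\frac{P(\Omega)R_\Omega}{|\Omega|}-1,
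\end{equation}
where $R_\Omega$ is the inradius. Related results for Robin conditions and for other functionals are in \cite{BMS,ADGS}.

The constant $c_p$ does not depend on the dimension, whereas the constants in these remainder terms do. Moreover, these remainder terms do not determine the order of the deficit. We remove both limitations by means of the following quantities.

\begin{definition}
Let $\Omega\in\Kn$, let $\nu$ be its outer unit normal and let $\xi\in\Sph$. We denote by $S_\xi$ the orthogonal projection of $\Omega$ onto $\xi^\perp$ and, for $z\in S_\xi$, by $\ell_\xi(z)$ the length of the chord $\Omega\cap(z+\R\xi)$. The mean value of $\ell_\xi$ is $\bar\ell_\xi=|\Omega|/|S_\xi|$. We set
\[
\gamma_\xi=1-\frac{2|S_\xi|}{P(\Omega)},\qquad
v_\xi=\fint_{S_\xi}\Big(\frac{\ell_\xi}{\bar\ell_\xi}-1\Big)^2dz,\qquad
\mathcal D(\Omega)=\inf_{\xi\in\Sph}(\gamma_\xi+v_\xi).
\]
Writing $|\nu\wedge\xi|=\sqrt{1-(\nu\cdot\xi)^2}$, we also define the oscillation of the normal
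\[
\eps(\Omega)=\min_{\xi\in\Sph}\fint_{\partial\Omega}|\nu\wedge\xi|\,d\Hh^{n-1}.
\]
\end{definition}

Thus $\mathcal D(\Omega)$ is small when, in some direction, $\Omega$ is flat and has almost constant thickness in the mean square sense.

Our first result removes the structural assumptions on $f$ from \eqref{old1} and adds a linear remainder term in which $n$ does not appear.

\begin{theorem}\label{thm1}
Let $\Omega\in\Kn$ and let $f\in L^\infty(\Omega)$, with $f\ge0$ and $f\not\equiv0$. Set $\theta=\mu_f(\Omega)/(\|f\|_\infty|\Omega|)$. Then,
\begin{equation}\label{main1}
T_{f,p}(\Omega)\ge c_p\frac{\mu_f^{q+1}(\Omega)}{\|f\|_\infty P^q(\Omega)}
\left(1+\frac{q\,\theta}{8(q+2)}\max\{\alpha(\Omega),\eps(\Omega)\}\right).
\end{equation}
In particular, for every $n\ge2$ and every $p\in(1,+\infty)$,
\begin{equation}\label{width}
\F(\Omega)-c_p\ge\frac18\,\frac{p(p-1)}{(2p-1)(3p-2)}\,\frac{w_\Omega}{\diam(\Omega)}.
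\end{equation}
\end{theorem}

The exponent $1$ in \eqref{width} is optimal. The planar disk shows that, for every $p$, the factor $1/8$ cannot be replaced by a number larger than $1$. For $p=2$ the constant in \eqref{width} is $1/48$ in all dimensions, while the one given in \cite{AMPS} for the plane is $1/72$.

The second result identifies the deficit, up to constants which are again independent of the dimension.

\begin{theorem}\label{thm2}
There exists $C(p)\ge1$, depending only on $p$, such that for every $n\ge2$ and every $\Omega\in\Kn$
\begin{equation}\label{main2}
\frac{1}{C(p)}\,\mathcal D(\Omega)\le\F(\Omega)-c_p\le C(p)\,\mathcal D(\Omega).
\end{equation}
\end{theorem}

Hence $\mathcal D$ is the largest possible remainder term, up to a constant. A sequence of convex sets, even of unbounded dimension, is minimizing for $\F$ if and only if $\mathcal D$ tends to zero along it. Also, the deficits corresponding to any two values of $p$ are comparable, uniformly in $n$. As a by-product, the planar estimate with a rectangle of \cite[Theorem 1.3]{AMPS} extends to all $n$ and $p$.

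\begin{cor}\label{cor}
Let $\Omega\in\Kn$ and let $Q\supset\Omega$ be a right cylinder of height $w_\Omega$ whose base has measure $P(\Omega)/2$. Then,
\[
\F(\Omega)-c_p\ge\frac1{C(p)}\min\left\{\frac12,\ \frac1{64n^2}\Big(\frac{|\Omega\triangle Q|}{|\Omega|}\Big)^2\right\}.
\]
Both the exponent $2$ and the order $n^{-2}$ are optimal.
\end{cor}

Next we look for exact constants. On a ball $\F=n/(n+q)$, so that its deficit is
\[
K_{n,p}=\frac n{n+q}-c_p=\frac{q(n-1)}{(q+1)(n+q)}.
\]

\begin{theorem}\label{thm3}
Let $\Omega\in\Kn$ have circumradius $\rho_\Omega$. Then,
\begin{equation}\label{main3}
\F(\Omega)-c_p\ge K_{n,p}\,\frac{R_\Omega}{\rho_\Omega},
\end{equation}
with equality if and only if $\Omega$ is a ball. In particular, every centrally symmetric $\Omega\in\Kn$ satisfies
\begin{equation}\label{sym}
\F(\Omega)-c_p\ge K_{n,p}\,\frac{w_\Omega}{\diam(\Omega)},
\end{equation}
and $K_{n,p}$ is the best constant in this class.
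\end{theorem}

For comparison, the planar constant in \eqref{old2} is $K_{2,p}/(3\cdot2^q)$. One may expect \eqref{sym} to hold for all convex sets, but this is not the case.

\begin{prop}\label{counter}
Let $n\ge2$ and $p>2$. There are sets of constant width, arbitrarily close to a ball, for which \eqref{sym} is false.
\end{prop}

We do not determine the exact constant in \eqref{width} for sets without symmetry; see Open problem \ref{op}.

Our test functions are built from those of P\'olya \cite{Po}, which depend on the distance from the boundary, and from those of P\'olya and Szeg\H{o} \cite{PS}, which have homothetic level sets. As in \cite{PW,AMPS,AGS}, a remainder term is produced by the decay of the perimeter of the inner parallel sets. Comparing it with the width through the inradius would cost a factor $\sqrt n$, which is the order of $w_\Omega/R_\Omega$ on regular simplices. We show instead that it controls $\eps(\Omega)$. For this we use the covariogram argument of Gardner and Zhang \cite{GZ}, restricted to subspaces as in the work of Alonso-Guti\'errez and Brazitikos \cite{AB}. This selects a direction, and a test function adapted to the chords in that direction gives the lower bound in \eqref{main2}. For the isoperimetric inequality, an oscillation of the normal is used as a remainder term in \cite{FJ}.

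Section 2 collects the tools from convex geometry. Section 3 contains the proof of Theorem \ref{thm1}. The results that concern only $f\equiv1$ are proved in Section 4.

\section{Notations and Preliminaries}

\subsection{Notations and basic facts}

The measure of a convex set in its own dimension is denoted by $|\cdot|$, and $B$ is the unit ball. Our reference for convex geometry is \cite{Sch}. For $\Omega\in\Kn$ we set
\[
M(\Omega)=\frac{d}{ds}P(\Omega+sB)\Big|_{s=0^+},\qquad
\Lambda(\Omega)=\frac{|\Omega|M(\Omega)}{P^2(\Omega)},\qquad \tau=\frac{n-1}n .
\]
If $\partial\Omega$ is smooth, $M(\Omega)$ is the integral of the sum $H$ of the principal curvatures.

Cauchy's formula $2|S_\xi|=\int_{\partial\Omega}|\nu\cdot\xi|\,d\Hh^{n-1}$ implies
\begin{equation}\label{gamma}
0\le\gamma_\xi\le\fint_{\partial\Omega}|\nu\wedge\xi|\,d\Hh^{n-1}.
\end{equation}
Since $\Omega-\Omega\supset w_\Omega B$, we have
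\begin{equation}\label{chord}
w_\Omega\le\sup\ell_\xi\qquad\text{for every }\xi\in\Sph .
\end{equation}
We will use Jung's inequality in the form $\rho_\Omega\le\diam(\Omega)/\sqrt2$. We will also use the Blaschke--Santal\'o inequality $|Z||Z^\circ|\le\pi^2$, for a planar convex body $Z=-Z$ with polar body $Z^\circ$.

The next inequality is due to Bokowski and Heil \cite{BH}. We include its short proof.

\begin{lemma}\label{BH}
Let $\Omega\in\Kn$ be contained in a ball of radius $\rho$ and let $\kappa=n|\Omega|/(\rho P(\Omega))$. Then $\kappa\le1$ and
\[
M(\Omega)\ge\frac{n-1}{\rho}\,P(\Omega)\Big(1+\frac{1-\kappa}3\Big).
\]
\end{lemma}

\begin{proof}
By approximation and scaling, we may assume that $\Omega$ is smooth and that the ball is $B$. On $\partial\Omega$ let $h=x\cdot\nu$ and $x^T=x-h\nu$, and let $\mathrm{II}$ be the second fundamental form. Then $n|\Omega|=\int_{\partial\Omega}h\le P(\Omega)$. The tangential divergences of $x^T$ and $hx^T$ are
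\[
n-1-Hh\qquad\text{and}\qquad h(n-1-Hh)+\mathrm{II}(x^T,x^T),
\]
and both have zero integral. By convexity, $\mathrm{II}(x^T,x^T)\le H(1-h^2)$. Therefore
\[
n(n-1)|\Omega|\ge\int_{\partial\Omega}H(2h^2-1)\ge\int_{\partial\Omega}H(4h-3)=4(n-1)P(\Omega)-3M(\Omega).\qedhere
\]
\end{proof}

We also need some standard consequences of the concavity of $\ell_\xi$.

\begin{lemma}\label{concave}
Let $\Omega\in\Kn$, $\xi\in\Sph$, $g=\ell_\xi/\bar\ell_\xi$ and $m=\fint_{S_\xi}(1-g)_+=\fint_{S_\xi}(g-1)_+$. Then:
\begin{itemize}
\item[(i)] $\sup g\le n$ and $|\Omega\cap(\Omega+s\xi)|\le|\Omega|\big(1-\frac{s|S_\xi|}{n|\Omega|}\big)_+^n$ for $s\ge0$;
\item[(ii)] $\fint_{S_\xi}(g-1)_+^r\le\Gamma(r+1)\,\ee^{r-1}m^r$ for $r\ge2$;
\item[(iii)] $\sup g\le1+\ee nm$.
\end{itemize}
\end{lemma}

\begin{proof}
For $s\in\R$ let $I(s)=\fint_{S_\xi}(g-s)_+$. This is a constant multiple of the volume of the convex set $\{(z,y)\in S_\xi\times\R: s<y<g(z)\}$. By the Brunn--Minkowski inequality, $I^{1/n}$ is concave in $(-\infty,\sup g)$, and so is $\log I$. Moreover, $I(s)\ge1-s$, with equality for $s\le0$.

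Concavity gives $I(s)\le(1-s/n)_+^n$ for $s\ge0$. This is (i), because $|\Omega\cap(\Omega+s\xi)|=|\Omega|\,I(s/\bar\ell_\xi)$.

If $m=0$, then $g\equiv1$ and (ii), (iii) are trivial. Otherwise, $I(1)=m$ and $I(1-\ee m)\ge\ee m$, so the right derivative of $\log I$ at $1$ is at most $-1/(\ee m)$. Hence, for $t\ge0$,
\[
I(1+t)\le m\Big(1-\frac t{\ee nm}\Big)_+^n\le m\,\ee^{-t/(\ee m)}.
\]
The first bound gives (iii). The second gives (ii), since $\fint_{S_\xi}(g-1)_+^r=r(r-1)\int_0^\infty t^{r-2}I(1+t)\,dt$.
\end{proof}

Finally, we record a consequence of \eqref{var}. If $0\le\varphi\in W_0^{1,p}(\Omega)$ and $J>0$, then
\begin{equation}\label{test}
\int_\Omega f\varphi\,dx\ge J\ge\int_\Omega|\nabla\varphi|^p\,dx\quad\Longrightarrow\quad T_{f,p}(\Omega)\ge J,
\end{equation}
and the conclusion is strict if one of the two assumptions is.

\subsection{Inner parallel sets}

Let $d$ be the distance from $\partial\Omega$. We set $\Omega_t=\{x\in\Omega:d(x)>t\}$ for $t\ge0$ and $\Omega_t=\Omega+|t|B$ for $t<0$, and we write $\mu(t)=|\Omega_t|$, $P(t)=P(\Omega_t)$. For $0\le t<R_\Omega$, the coarea formula and the monotonicity of the perimeter of convex sets give
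\[
\mu'(t)=-P(t),\qquad \mu(t)\le(R_\Omega-t)P(t),\qquad|\Omega|-\mu(t)\le tP(\Omega).
\]
From the inclusion $\Omega_t+sB\subset\Omega_{t-s}$ we also get
\begin{equation}\label{dP}
-P'(t)\ge M(\Omega_t)\qquad\text{for a.e. }t\in(0,R_\Omega).
\end{equation}

The signed distance from $\partial\Omega$ is concave. By the Brunn--Minkowski inequalities for volume and perimeter, $\mu^{1/n}$ and $P^{1/(n-1)}$ are then concave in $(-\infty,R_\Omega)$, and so are $\log\mu$ and $\log P$. The left derivatives of these logarithms at $0$ are $-P(\Omega)/|\Omega|$ and $-M(\Omega)/P(\Omega)$. It follows that, for $t\ge0$,
\begin{equation}\label{mu}
\mu(t)\le|\Omega|\,\ee^{-tP(\Omega)/|\Omega|},
\end{equation}
and that $P'(t)\le\frac{M(\Omega)}{P(\Omega)}\mu'(t)$ a.e. in $(0,R_\Omega)$. Integrating the last inequality, we obtain
\begin{equation}\label{Pt}
P(t)\le P(\Omega)\left[1-\Lambda(\Omega)\Big(1-\frac{\mu(t)}{|\Omega|}\Big)\right],\qquad0\le t<R_\Omega.
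\end{equation}

\section{Proof of Theorem \ref{thm1}}

We first obtain \eqref{main1} with a remainder given by $\Lambda(\Omega)$. Then we compare $\Lambda(\Omega)$ with $\eps(\Omega)$ and $\alpha(\Omega)$.

\subsubsection*{Step 1: a remainder term given by the mean curvature}

By homogeneity we may assume $\|f\|_\infty=1$. Since $\int_{\Omega_t}(1-f)\le\int_\Omega(1-f)$, we have
\[
\int_{\Omega_t}f\,dx\ge\mu_*(t):=\big(\mu(t)-(1-\theta)|\Omega|\big)_+ .
\]
Let $\varphi=G(d)$, where $G(0)=0$ and $G'(t)=(\mu_*(t)/P(t))^{q-1}$. This function is Lipschitz and vanishes on $\partial\Omega$, and
\[
\int_\Omega f\varphi\,dx=\int_0^{R_\Omega}G'(t)\int_{\Omega_t}f\,dx\,dt\ge\int_0^{R_\Omega}\frac{\mu_*^q(t)}{P^{q-1}(t)}\,dt=\int_\Omega|\nabla\varphi|^p\,dx.
\]
We apply \eqref{test} and change variable to $s=1-\mu(t)/|\Omega|$. By \eqref{Pt} and the inequality $(1-a)^{-q}\ge1+qa$, valid for $a<1$, we find
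\begin{equation}\label{step1}
T_{f,p}(\Omega)\ge\frac{|\Omega|^{q+1}}{P^q(\Omega)}\int_0^\theta(\theta-s)^q\big(1+q\Lambda(\Omega)s\big)\,ds
=c_p\frac{\mu_f^{q+1}(\Omega)}{P^q(\Omega)}\Big(1+\frac{q\,\theta}{q+2}\Lambda(\Omega)\Big).
\end{equation}

\subsubsection*{Step 2: the oscillation of the normal}

We claim that
\begin{equation}\label{osc}
\int_{\partial\Omega}\int_{\partial\Omega}|\nu(x)\wedge\nu(x')|\,d\Hh^{n-1}(x)\,d\Hh^{n-1}(x')\le2\pi\tau\,|\Omega|M(\Omega).
\end{equation}

Let $E$ be a two-dimensional subspace and let $S_E$ be the projection of $\Omega$ onto $E^\perp$. For $n=2$, $S_E$ is a point and $|S_E|=1$. For $z\in S_E$, let $A(z)$ be the area of $\Omega\cap(z+E)$. We denote by $Z\subset E$ the symmetric convex body with support function
\[
h_Z(y)=\frac12\int_{\partial\Omega}|\nu\cdot y|\,d\Hh^{n-1}=|y|\,|S_{y/|y|}|,\qquad y\in E\setminus\{0\}.
\]
Following \cite{GZ,AB}, we integrate the covariogram over $E$. The Cauchy--Schwarz inequality, Fubini's theorem and Lemma \ref{concave}(i) give
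\begin{align*}
\frac{|\Omega|^2}{|S_E|}&\le\int_{S_E}A^2(z)\,dz=\int_E|\Omega\cap(\Omega+y)|\,dy\\
&\le|\Omega|\int_E\Big(1-\frac{h_Z(y)}{n|\Omega|}\Big)_+^n dy
=\frac{2n^2}{(n+1)(n+2)}|\Omega|^3|Z^\circ|\le2\tau|\Omega|^3|Z^\circ|.
\end{align*}
By the Blaschke--Santal\'o inequality, $|Z|\le2\pi^2\tau|\Omega||S_E|$.

Let $[a,b]_E$ be the area of the parallelogram spanned by the projections of $a,b\in\R^n$ onto $E$. The body $Z$ is the Minkowski integral over $\partial\Omega$ of the projections of the segments $[-\nu/2,\nu/2]$. The formula for the area of a zonoid then yields
\begin{equation}\label{plane}
\int_{\partial\Omega}\int_{\partial\Omega}[\nu(x),\nu(x')]_E\,d\Hh^{n-1}(x)\,d\Hh^{n-1}(x')=2|Z|\le4\pi^2\tau|\Omega||S_E|.
\end{equation}

We now average over $E$ with respect to the rotation invariant probability measure. For unit vectors $a,b$, the average of $[a,b]_E$ is $\sigma_n|a\wedge b|$, for a constant $\sigma_n>0$. By Kubota's formula, the average of $|S_E|$ is $\sigma_n'M(\Omega)$, where $\sigma'_n$ is the same for all compact convex sets.

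To compare the two constants, take $a,b$ orthonormal and apply Kubota's formula to an $(n-2)$-dimensional unit cube orthogonal to both. This cube has $M=2\pi$, and its projection onto $E^\perp$ has measure $[a,b]_E$. Hence $\sigma_n=2\pi\sigma_n'$, and \eqref{osc} follows from \eqref{plane}.

The inner integral in \eqref{osc} is at least $\eps(\Omega)P(\Omega)$. Therefore
\begin{equation}\label{epsL}
\eps(\Omega)\le2\pi\tau\Lambda(\Omega)\le8\Lambda(\Omega).
\end{equation}

\subsubsection*{Step 3: the width}

Let $\xi$ realize $\eps(\Omega)$. Lemma \ref{BH} and Jung's inequality give $M(\Omega)\ge\sqrt2(n-1)P(\Omega)/\diam(\Omega)$. By \eqref{chord} and Lemma \ref{concave}(i), $n|\Omega|\ge w_\Omega|S_\xi|$. Using also \eqref{gamma} and $\alpha(\Omega)\le1$, we get
\[
\Lambda(\Omega)\ge\sqrt2\,\tau\,\alpha(\Omega)\frac{|S_\xi|}{P(\Omega)}=\frac\tau{\sqrt2}\,\alpha(\Omega)(1-\gamma_\xi)\ge\frac\tau{\sqrt2}\big(\alpha(\Omega)-\eps(\Omega)\big).
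\]
Together with \eqref{epsL}, this implies
\begin{equation}\label{alphaL}
\alpha(\Omega)\le\Big(\frac{\sqrt2}\tau+2\pi\tau\Big)\Lambda(\Omega)\le8\Lambda(\Omega).
\end{equation}
Indeed, the expression in brackets is convex in $\tau\in[1/2,1]$ and is less than $8$ at both endpoints. Inequalities \eqref{step1}, \eqref{epsL} and \eqref{alphaL} prove \eqref{main1}. Taking $f\equiv1$ we obtain \eqref{width}, since
\[
\frac{c_p\,q}{q+2}=\frac{p(p-1)}{(2p-1)(3p-2)}=K_{2,p}.
\]
This concludes the proof. \qed

\section{The two-sided estimate and the sharp constant}

\subsubsection*{Proof of Theorem \ref{thm2}}

\begin{proof}
We write $\delta=\F(\Omega)-c_p$. The letter $C$ denotes positive constants that depend only on $p$ and may change from line to line.

\medskip
\emph{Step 1: the upper bound.}
Hardy's inequality on convex sets \cite{MMP} states that $\|\varphi/d\|_p\le q\|\nabla\varphi\|_p$ for $\varphi\in W_0^{1,p}(\Omega)$. With H\"older's inequality, it gives $T_p(\Omega)\le q^q\int_\Omega d^q\,dx$. By \eqref{mu},
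\begin{equation}\label{bounded}
\F(\Omega)\le q^q\,\Gamma(q+1).
\end{equation}

Fix $\xi\in\Sph$ and let $g$ and $m$ be as in Lemma \ref{concave}. Let $s(x)$ be the distance of $x$ from the midpoint of the chord through $x$ parallel to $\xi$. An integration by parts on each chord shows that $\int_\Omega|\varphi|\le\int_\Omega s|\nabla\varphi|$. Hence $T_p(\Omega)\le\int_\Omega s^q=2c_p\int_{S_\xi}(\ell_\xi/2)^{q+1}$, that is,
\begin{equation}\label{upper}
\F(\Omega)\le c_p(1-\gamma_\xi)^{-q}\fint_{S_\xi}g^{q+1}.
\end{equation}
By Taylor's formula,
\[
g^{q+1}\le1+(q+1)(g-1)+C(g-1)^2+C(g-1)_+^{q+1}.
\]
Since $m\le1$ and $m^2\le v_\xi$, Lemma \ref{concave}(ii) gives $\fint g^{q+1}\le1+Cv_\xi$. Thus $\delta\le C(\gamma_\xi+v_\xi)$ if $\gamma_\xi+v_\xi\le1/2$. In the other case the same bound follows from \eqref{bounded}. Taking the infimum over $\xi$, we obtain $\delta\le C\mathcal D(\Omega)$.

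\medskip
\emph{Step 2: reduction of the lower bound to the short chords.}
After a rotation and a dilation, we may assume that $\xi=e_n$ realizes $\eps=\eps(\Omega)$ and that $|\Omega|=P(\Omega)$. We drop the subscript $\xi$ and write $x=(z,y)\in\R^{n-1}\times\R$. All mean values are taken over $S$. By \eqref{gamma} and Theorem \ref{thm1},
\begin{equation}\label{ge}
\gamma\le\eps\le C\delta .
\end{equation}
Lemma \ref{concave}(ii) with $r=2$ gives
\begin{equation}\label{semi}
v\le(1+2\ee)\fint(1-g)_+^2\le7.
\end{equation}
If $\eps>1/2$, these two estimates already give $\gamma+v\le C\delta$. So we assume $\eps\le1/2$, and we set
\[
k=\frac\ell2,\qquad k_1=\min\{k,1\},\qquad N=\fint(1-k_1)^2 .
\]
The mean value of $k$ is $\bar k=1/(1-\gamma)\in[1,1+2\eps]$, and $g=k/\bar k$. Hence $(1-g)_+\le1-k_1+2\eps$, and \eqref{semi} implies
\begin{equation}\label{vN}
v\le C(N+\eps),\qquad\fint(k-1)^2=\bar k^2v+(\bar k-1)^2\le C(N+\eps).
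\end{equation}
It remains to prove that $N\le C(\delta+\eps)$.

\medskip
\emph{Step 3: a Lipschitz substitute for $k$.}
Let $r(z)$ be the maximum of $d$ on the vertical chord over $z\in S$, and let $r_1=\min\{r,1\}$. The function $r$ is concave and $1$-Lipschitz, and $r\le k$. Let $\tilde d(x)\ge d(x)$ be the distance of $x$ from the nearest endpoint of its vertical chord. The sets
\[
U_t=\{\tilde d>t\}=(\Omega+te_n)\cap(\Omega-te_n)
\]
are convex and contain $\Omega_t$. We claim that
\begin{equation}\label{slices}
|U_t\setminus\Omega_t|\le t\,\eps P(\Omega)\quad(t>0),\qquad\int_\Omega|\nabla r_1(z)|\,dx\le\eps P(\Omega).
\end{equation}

Denote the horizontal slices by a superscript $y$, and the perimeter in $\R^{n-1}$ by $P_{n-1}$; a non-empty interval has perimeter $2$. The coarea formula on $\partial\Omega$ gives
\[
\int_\R P_{n-1}(\Omega^y)\,dy=\int_{\partial\Omega}|\nu\wedge e_n|\,d\Hh^{n-1}=\eps P(\Omega).
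\]
Suppose that $z\in U_t^y$ has distance greater than $t$ from the boundary of $U^y_t$. Then $\Omega$ contains the closed cylinder of radius $t$ and height $2t$ centered at $(z,y)$, so that $(z,y)\in\Omega_t$. Consequently,
\[
\Hh^{n-1}(U_t^y\setminus\Omega_t^y)\le tP_{n-1}(U_t^y)\le tP_{n-1}(\Omega^y).
\]
Moreover, the sets $\Omega^y\cap\{r>t\}$ are convex, and so
\[
\int_{\Omega^y}|\nabla r_1|\,dz\le\int_0^1P_{n-1}(\Omega^y\cap\{r>t\})\,dt\le P_{n-1}(\Omega^y).
\]
Integrating these two inequalities in $y$ proves \eqref{slices}.

We draw two consequences. First,
\begin{equation}\label{replace}
\int_\Omega\big[(1-d)_+^q-(1-\tilde d)_+^q\big]dx=\int_0^1q(1-t)^{q-1}|U_t\setminus\Omega_t|\,dt\le\eps P(\Omega),
\end{equation}
where the integrand on the left is non-negative. Second, if $r_1(z)<t<k_1(z)$, the chord over $z$ does not meet $\Omega_t$, and it meets $U_t$ in a segment of length $2(k(z)-t)$. Since $P(\Omega)\le4|S|$, we get
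\begin{equation}\label{kr}
\fint(k_1-r_1)^2\le\frac1{|S|}\int_0^1|U_t\setminus\Omega_t|\,dt\le2\eps .
\end{equation}

\medskip
\emph{Step 4: the test function.}
For $\lambda\in(0,1/2]$ we define
\[
\psi(z)=1-\lambda(1-r_1(z))\in[1/2,1],\qquad\varphi(x)=\frac{\psi(z)}q\big(1-(1-d(x))_+^q\big).
\]
Then $\varphi\in W_0^{1,p}(\Omega)$ and $|\nabla\varphi|\le\psi(1-d)_+^{q-1}+|\nabla r_1|$. Both summands are at most $1$, so
\[
|\nabla\varphi|^p\le\psi^p(1-d)_+^q+C|\nabla r_1|.
\]
By \eqref{var} and Young's inequality, $T_p(\Omega)\ge q\int_\Omega\varphi-(q-1)\int_\Omega|\nabla\varphi|^p$. Using \eqref{slices} and \eqref{replace}, we obtain
\[
T_p(\Omega)\ge\int_\Omega\Big[\psi-\big(\psi+(q-1)\psi^p\big)(1-\tilde d)_+^q\Big]dx-C\eps P(\Omega).
\]
The integral of $(1-\tilde d)_+^q$ on a vertical chord is at most $2c_p$. Our normalization gives $T_p(\Omega)=\F(\Omega)P(\Omega)$, and therefore
\[
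\F(\Omega)\ge(1-\gamma)\fint\Big[\psi k-c_p\big(\psi+(q-1)\psi^p\big)\Big]-C\eps .
\]
The mean value is at most $\bar k\le2$, so the factor $1-\gamma$ can be removed by increasing $C$. As $1-c_p=qc_p$ and $p(q-1)=q$, the integrand satisfies
\begin{align*}
\psi k-c_p\big(\psi+(q-1)\psi^p\big)&=\psi(k-1)+c_p\big(q\psi-(q-1)\psi^p\big)\\
&\ge c_p+(k-1)+(1-\psi)(1-k)-C(1-\psi)^2.
\end{align*}
Since $\bar k\ge1$, we arrive at
\begin{equation}\label{gain}
\delta\ge\lambda\fint(1-r_1)(1-k)-C\lambda^2\fint(1-r_1)^2-C\eps .
\end{equation}
We split $1-r_1=(1-k_1)+(k_1-r_1)$. By \eqref{vN}, \eqref{kr} and the Cauchy--Schwarz inequality,
\[
\fint(1-r_1)(1-k)\ge N-C\sqrt{\eps(N+\eps)}\ge\frac N2-C\eps,\qquad\fint(1-r_1)^2\le2N+4\eps .
\]
Choosing $\lambda$ small, depending only on $p$, we deduce from \eqref{gain} that $N\le C(\delta+\eps)$. By \eqref{ge} and \eqref{vN}, $\mathcal D(\Omega)\le\gamma+v\le C\delta$.
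\end{proof}

\subsubsection*{Proof of Corollary \ref{cor}}

\begin{proof}
A cylinder $Q$ as in the statement exists, because the projection of $\Omega$ along a direction of minimal width has measure at most $P(\Omega)/2$. Let $\xi$ be any direction such that $\gamma_\xi+v_\xi\le1/2$. By \eqref{chord} and Lemma \ref{concave}(iii),
\[
\frac{|\Omega\triangle Q|}{|\Omega|}=\frac{P(\Omega)w_\Omega}{2|\Omega|}-1=\frac{w_\Omega}{(1-\gamma_\xi)\bar\ell_\xi}-1\le\frac{\gamma_\xi+\ee n\sqrt{v_\xi}}{1-\gamma_\xi}\le8n\sqrt{\gamma_\xi+v_\xi}.
\]
So $\mathcal D(\Omega)$ is at least the minimum in the statement, and we apply Theorem \ref{thm2}. The optimality is shown in Example \ref{ex}.
\end{proof}

\begin{example}\label{ex}
For $s\ge0$ and $l>0$, consider
\[
\Omega^{s,l}=\big\{(z,y)\in\R^{n-1}\times\R:\ |z|<1,\ |y|<l\,(1+sn(1-|z|))\big\}.
\]
On the unit ball of $\R^{n-1}$, the function $n(1-|z|)$ has mean $1$ and variance $(n-1)/(n+1)$. Hence $v_{e_n}\le s^2$. As $l\to0$, we have $\gamma_{e_n}=O(l)$, and the minimal width is asymptotic to $2l(1+sn)$. By Theorem \ref{thm2},
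\[
\limsup_{l\to0}\big(\F(\Omega^{s,l})-c_p\big)\le C(p)s^2,\qquad\text{while}\qquad\lim_{l\to0}\frac{|\Omega^{s,l}\triangle Q|}{|\Omega^{s,l}|}=\frac{(n-1)s}{1+s}.
\]
Letting $s\to0$, we see that neither the exponent nor the order in $n$ can be improved in Corollary \ref{cor}. For $s=0$, the deficit is $O(l)$ and $\alpha(\Omega^{0,l})\sim l$, so the exponent in \eqref{width} is optimal as well.
\end{example}

\subsubsection*{Proof of Theorem \ref{thm3}}

\begin{proof}
We write $R=R_\Omega$, $\rho=\rho_\Omega$ and $b=n/(n+q)$, so that $K_{n,p}=b-c_p=q\tau bc_p$. For $0\le t<R$, the set $\Omega_t$ has inradius $R-t$ and is contained in a ball of radius $\rho-t$. On $[0,R)$ we define the locally Lipschitz functions
\[
\eta=\frac{R-t}{\rho-t},\qquad\kappa=\frac{n\mu(t)}{(\rho-t)P(t)},\qquad\Psi=b\eta+c_p(1-\eta),\qquad\Phi=\Psi\,\frac{\mu^{q+1}(t)}{P^q(t)}.
\]
By Lemma \ref{BH}, $0<\kappa\le1$. Inequality \eqref{main3} reads $T_p(\Omega)\ge\Phi(0)$. We use a test function whose level sets are parallel to $\partial\Omega$ up to a certain depth, and homothetic to each other beyond it. The depth is chosen according to the sign of
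\[
\chi=\kappa\Psi-b\eta .
\]

\medskip
\emph{Step 1: the test function.}
We claim that, for every $t\in[0,R)$,
\begin{equation}\label{glue}
T_p(\Omega)\ge\int_0^t\frac{\mu^q(s)}{P^{q-1}(s)}\,ds+\frac{R-t}{n+q}\,\frac{\mu^q(t)}{P^{q-1}(t)}.
\end{equation}
Place the origin at the center of a largest ball contained in $\Omega$, and let $j$ be the Minkowski functional of $\Omega_t$. Then $(R-t)|\nabla j|\le1$ a.e. and, since $\{j<s\}=s\Omega_t$,
\[
\int_{\Omega_t}(1-j^q)\,dx=\frac{q\,\mu(t)}{n+q},\qquad\int_{\Omega_t}j^q|\nabla j|\,dx=\frac{P(t)}{n+q}.
\]
Let
\[
\varphi(x)=\int_0^{\min\{d(x),t\}}\Big(\frac{\mu(s)}{P(s)}\Big)^{q-1}ds+\frac{R-t}q\Big(\frac{\mu(t)}{P(t)}\Big)^{q-1}\big(1-j^q(x)\big)_+ .
\]
The integral of $\varphi$ equals the right-hand side of \eqref{glue}. The integral of $|\nabla\varphi|^p$ on $\Omega\setminus\Omega_t$ equals its first term, while
\begin{equation}\label{core}
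\int_{\Omega_t}|\nabla\varphi|^p\,dx=\frac{\mu^q(t)}{P^q(t)}\int_{\Omega_t}j^q\big((R-t)|\nabla j|\big)^p\,dx\le\frac{R-t}{n+q}\,\frac{\mu^q(t)}{P^{q-1}(t)}.
\end{equation}
So \eqref{glue} follows from \eqref{test}. The last term in \eqref{glue} is equal to $\frac{b\eta}{\kappa\Psi}\Phi$, computed at $t$. Hence it is at least $\Phi(t)$ whenever $\chi(t)\le0$.

\medskip
\emph{Step 2: a differential inequality.}
We claim that
\begin{equation}\label{diff}
-\Phi'(t)<\frac{\mu^q(t)}{P^{q-1}(t)}\qquad\text{for a.e. $t$ such that }\chi(t)>0.
\end{equation}
Since $\eta'=-(1-\eta)/(\rho-t)$, we have
\[
-\frac{P^{q-1}}{\mu^q}\,\Phi'=(q+1)\Psi+q\Psi\frac{\mu P'}{P^2}+K_{n,p}(1-\eta)\frac\kappa n .
\]
By \eqref{dP} and Lemma \ref{BH}, applied to $\Omega_t$,
\[
-\frac{\mu P'}{P^2}\ge\tau\kappa\Big(1+\frac{1-\kappa}3\Big).
\]
Moreover, $(q+1)\Psi=1+q\tau b\eta$ and $c_p(1-\eta)=\Psi(1-\kappa)+\chi$. Therefore
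\begin{align*}
\frac1{q\tau}\Big(-\frac{P^{q-1}}{\mu^q}\,\Phi'-1\Big)
&\le-\chi-\frac{\kappa\Psi(1-\kappa)}3+\frac{\kappa\,c_p(1-\eta)}{n+q}\\
&=-\chi\Big(1-\frac\kappa{n+q}\Big)-\kappa\Psi(1-\kappa)\Big(\frac13-\frac1{n+q}\Big).
\end{align*}
As $n+q>3$, this is negative when $\chi>0$, and \eqref{diff} is proved.

\medskip
\emph{Step 3: conclusion.}
If $\chi(0)\le0$, then \eqref{glue} with $t=0$ gives $T_p(\Omega)\ge\Phi(0)$.

If $\chi(0)>0$, let $t_0$ be the first zero of $\chi$, and let $t_0=R$ if there is none. We set $\Phi(R)=\lim_{t\to R}\Phi(t)=0$. Letting $t\to t_0$ in \eqref{glue} and using \eqref{diff}, we get
\[
T_p(\Omega)\ge\int_0^{t_0}\frac{\mu^q(s)}{P^{q-1}(s)}\,ds+\Phi(t_0)>\Phi(0).
\]
This proves \eqref{main3}.

Balls give equality. Conversely, equality forces $\chi(0)=0$ and equality in \eqref{core} with $t=0$. The latter means that $|\nabla j|=1/R$ a.e. Since $\int_\Omega|\nabla j|=P(\Omega)/n$, we find $n|\Omega|=RP(\Omega)$, that is, $\kappa(0)=\eta(0)$. Then $\chi(0)=0$ gives $\Psi(0)=b$. Hence $R=\rho$ and $\Omega$ is a ball.

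Finally, a centrally symmetric set has $w_\Omega=2R$ and $\diam(\Omega)=2\rho$, which gives \eqref{sym}.
\end{proof}

\subsubsection*{Proof of Proposition \ref{counter}}

\begin{proof}
Let $Y$ be a homogeneous harmonic polynomial of degree $3$ with $\fint_{\Sph}Y^2=1$. Its tangential gradient on the sphere satisfies $\fint_{\Sph}|\nabla_{\mathbb S}Y|^2=3(n+1)$. For small $s>0$, the function $1+sY$ on $\Sph$ is the support function of a smooth convex set. This set has constant width, because $Y$ is odd.

Let $\Omega^s$ be its dilate having the same volume as $B$; the dilation factor is $1+O(s^2)$. The radial function of $\Omega^s$ is $r=1+sY+O(s^2)$ in $C^1(\Sph)$. From $\fint r^n=1$ we get, for each fixed $a\in\R$,
\[
\fint_{\Sph}r^a=1+\frac{a(a-n)}2s^2+O(s^3),\qquad\fint_{\Sph}r^aY=as+O(s^2).
\]
In particular,
\[
\frac{P(\Omega^s)}{P(B)}=\fint_{\Sph}r^{n-2}\sqrt{r^2+|\nabla_{\mathbb S}r|^2}=1+(n+2)s^2+O(s^3).
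\]

The vector field $X=(x-s\nabla Y)/n$ has divergence $1$. An integration by parts and H\"older's inequality give $T_p(\Omega^s)\le\int_{\Omega^s}|X|^q\,dx$, while $T_p(B)=\int_B|x/n|^q\,dx$. At a point $t\omega$ with $\omega\in\Sph$ and $0\le t\le2$, we have
\[
|nX|^q=t^q\Big[1-3qstY(\omega)+\frac q2s^2t^2\big(9(q-1)Y^2(\omega)+|\nabla_{\mathbb S}Y(\omega)|^2\big)+O(s^3)\Big].
\]
Integrating in polar coordinates,
\begin{align*}
\frac{T_p(\Omega^s)}{T_p(B)}&\le1+\frac{q(n+q)}2\Big[1-6+\frac{9(q-1)+3(n+1)}{n+q+2}\Big]s^2+O(s^3)\\
&=1-q(n+q)\Big[1+\frac{3(2-q)}{n+q+2}\Big]s^2+O(s^3).
\end{align*}
Multiplying by the $q$-th power of the ratio of the perimeters, we obtain
\[
\frac{\F(\Omega^s)}{\F(B)}\le1-\frac{2q(2-q)(n+q-1)}{n+q+2}\,s^2+O(s^3).
\]
If $p>2$, then $q<2$, and $\F(\Omega^s)<\F(B)$ for small $s$. Since $\alpha(\Omega^s)=1$, inequality \eqref{sym} fails.
\end{proof}

\begin{open}\label{op}
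Let $K^*_{n,p}$ be the infimum of $(\F(\Omega)-c_p)/\alpha(\Omega)$ over $\Kn$. We have proved that
\[
\tfrac18K_{2,p}\le K^*_{n,p}\le K_{n,p},
\]
and that the second inequality is strict for $p>2$. In the plane, Theorem \ref{thm3} and the classical bounds $R_\Omega\ge w_\Omega/3$ and $\rho_\Omega\le\diam(\Omega)/\sqrt3$ improve the factor $1/8$ to $1/\sqrt3$. The exact value of $K^*_{n,p}$ remains open. We expect the disk to be optimal for $n=p=2$, that is, $K^*_{2,2}=1/6$.
\end{open}

\end{document}
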